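\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\st}{\mathord{*}}

\title{A short proof that series-parallel patterns are hypercube-degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhu showed that the spanning trees of a series-parallel graph determine patterns of
vertices and of edges that occur many times in every dense subset of a large hypercube.
We give a short, self-contained proof, in which the edge theorem follows by iterating one
double count in the whole cube and the vertex theorem is a special case of the edge theorem.
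\end{abstract}
\maketitle

\section{Introduction}
A basic task in any Tur\'an-type problem is to identify the \emph{degenerate} patterns,
those that no subset of positive density in a large host can avoid. For graphs and
uniform hypergraphs the answer is classical. When the host is the hypercube $Q_n$, no
classification is known.

An \emph{embedding} $Q_d\to Q_n$ is an isomorphism onto a $d$-dimensional face, and it is
\emph{oriented} if it preserves the coordinatewise order. For a pattern
$Z\subseteq V(Q_d)$ and a set $S\subseteq V(Q_n)$, let $t(Z,S)$ be the fraction of oriented
embeddings that map $Z$ into $S$, and let $\ex(Q_n,Z)$ be the largest size of a set of
vertices into which no embedding maps $Z$. We use the same notation for sets of edges. The
\emph{density} of $S$ is $|S|/2^n$ for vertices and $|S|/e(Q_n)$ for edges, where
$e(Q_n)=n2^{n-1}$.

The vertex problem goes back to Johnson and Talbot \cite{JT} and to Bollob\'as, Leader, and
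Malvenuto \cite{BLM}. Their conjecture that every pattern lying in one layer is degenerate
was refuted by Ellis, Ivan, and Leader \cite{EIL}, after which Alon \cite{Alon} gave new
bounds on how large a degenerate pattern can be.

For edges, the first results concerned even cycles \cite{Chung,FO}. Conlon \cite{Conlon}
found a common explanation for the degenerate ones in his partite representations, and
Axenovich \cite{Axenovich} extended his criterion to graphs that satisfy it block by block.
See \cite{GM,AP} for recent work on graphs that are not degenerate.

Zhu \cite{Zhu} derived the degeneracy results of Alon, Conlon, and Axenovich from a single
construction. Let $G$ be a connected \emph{series-parallel graph}, meaning a connected
multigraph without a $K_4$ minor. Viewing sets of edges of $G$ as vertices of a cube, write
$X(G)\subseteq V(Q_{e(G)})$ for the set of spanning trees of $G$. For $e\in E(G)$, write
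$Y(G,e)\subseteq E(Q_{e(G)-1})$ for the set of cube edges $\{T,T+h\}$, with
$T\subseteq E(G)-e$ and $h\in E(G)\setminus(T+e)$, such that $T+e$ and $T+h$ are spanning
trees. We reprove the two main theorems of \cite{Zhu}, in their strongest form
\cite[Section~3.3]{Zhu} and with explicit constants.

\begin{thm}[Zhu]\label{thm:v}
Let $G$ be a connected series-parallel graph with $d$ edges, and put $k=2^d$. If
$n\ge\max(d,1)$ and $S\subseteq V(Q_n)$ has density $\delta\ge 8n^{-2/k}$, then
$t(X(G),S)\ge 2(\delta/2)^k$. In particular, $\ex(Q_n,X(G))\le 8n^{-2/k}2^n$.
\end{thm}

\begin{thm}[Zhu]\label{thm:e}
Let $G$ be a connected series-parallel graph with $d+1\ge2$ edges, let $e$ be an edge that is
not a loop, and put $k=2^{d-1}$. If $n\ge d$ and $S\subseteq E(Q_n)$ has density
$\delta\ge 8n^{-2/k}$, then $t(Y(G,e),S)\ge 2(\delta/2)^k$. In particular,
$\ex(Q_n,Y(G,e))\le 8n^{-2/k}e(Q_n)$.
\end{thm}

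We allow $e$ to be a bridge only for convenience, since $Y(G,e)$ is then empty.

The proof in \cite{Zhu}, which is the only earlier one we know, first establishes a
quantitative statement inside each layer of the cube. It then assembles the layers, using a
binomial tail bound, Jensen's inequality, and a comparison between the weights that
vertices and embeddings give to a layer. Vertices and edges require parallel arguments,
each with its own structure lemma, and the lemma for edges is proved through branch-width.

We keep the central idea of \cite{Zhu}, which is to grow the pattern by duplicating
coordinates and to control each duplication by convexity, as in the
K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}. Three observations let us discard most of the
rest. First, the double count behind a duplication is already exact in the whole cube, so
there is no need to pass to layers and back. Second, the patterns produced by adding a loop
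or a leaf to $G$ are contained in duplications, so one inequality handles every step of the
induction. Third, a set of vertices of $Q_n$ can be encoded as a set of edges of $Q_{n+1}$
without changing any of the densities involved, which makes Theorem~\ref{thm:v} a special
case of Theorem~\ref{thm:e}. No outside result is needed.

As an example, write an edge of a cube as a binary string with a $\st$ in the coordinate that
varies. A duplication inserts a fixed bit on either side of a chosen coordinate. Starting
from one edge, and inserting first a $0$ and then a $1$ twice, we get
\begin{align*}
\{\st\}&\to\{\st0,\ 0\st\}\to\{\st01,\ \st10,\ 0\st1,\ 01\st\}\\
&\to\{\st101,\ 1\st01,\ \st110,\ 1\st10,\ 01\st1,\ 10\st1,\ 011\st,\ 101\st\}.
\end{align*}
The last pattern is an $8$-cycle, namely $Y(G,e)$ for two triangles sharing the edge $e$.
Each arrow at worst roughly squares the density of copies, and Theorem~\ref{thm:e} gives
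Chung's bound $O(n^{-1/4}e(Q_n))$ for $C_8$-free subgraphs of $Q_n$ \cite{Chung}.

\subsection*{Outline}
Section~\ref{sec:prelim} proves the one fact about $K_4$ minors that we use, and
Section~\ref{sec:main} proves both theorems. Section~\ref{sec:add}, which is not needed for
them, shows that the same proof also gives the single-layer results of \cite{Zhu}.
Section~\ref{sec:conc} comments on the constants and on the reach of the method.

\section{Graph Theory Preliminaries}\label{sec:prelim}
We write $G\setminus g$ and $G/g$ for the deletion and the contraction of an edge $g$. The
following is a form of a classical result of Dirac \cite{Dirac} and Duffin \cite{Duffin}.

\begin{lem}\label{lem:dirac}
Let $H$ be a connected simple graph with at least three vertices and no $K_4$ minor, and let
$uv$ be an edge of $H$. Then some vertex other than $u$ and $v$ has degree at most $2$.
\end{lem}

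\begin{proof}
Take a counterexample with the fewest vertices; it has at least four. By connectivity we may
assume that $u$ has a neighbor $w\ne v$. If $u$ and $w$ have no common neighbor other than
$v$, then contracting $uw$ into $u$ and discarding any repeated edge preserves the degrees
of the remaining vertices outside $\{u,v\}$, and so gives a smaller counterexample. Hence
there is a triangle $uwz$ with $z\ne v$.

Let $C$ be the component of $H-\{u,w,z\}$ containing $v$. If both $w$ and $z$ have neighbors in
$C$, then $C,u,w,z$ form a $K_4$ minor. So we may assume that $z$ has no neighbor in $C$.
Deleting $C$ then leaves a connected graph, containing the triangle, in which only $u$ and
$w$ have lost neighbors. With the edge $uw$, this is a smaller counterexample.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}
We show that a duplication at worst roughly squares $t(Y,S)$, and that each $Y(G,e)$ lies in a
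duplication of a smaller pattern of the same kind. Theorem~\ref{thm:e} follows by
induction, and Theorem~\ref{thm:v} is then read off from it.

\subsection{Duplication}
As above, vertices of $Q_n$ are strings in $\{0,1\}^n$, and edges are strings in
$\{0,1,\st\}^n$ with exactly one $\st$. Let $P_{d,n}$ be the set of \emph{templates}: strings of
length $n$ in which each of the variables $s_1,\dots,s_d$ occurs once and every other letter
is $0$ or $1$. A template maps a vertex or edge $y$ of $Q_d$ to the string obtained by
substituting $y_i$ for each $s_i$. This identifies $P_{d,n}$ with the set of oriented
embeddings $Q_d\to Q_n$, and
\begin{equation}\label{eq:count}
|P_{d,n}|=\frac{n!}{(n-d)!}\,2^{n-d}.
\end{equation}
Note that $t(Y,S)$ is unchanged by reordering the coordinates of $Y$, and cannot decrease when
$Y$ is replaced by a subset.

\begin{defn}
For $Y\subseteq E(Q_d)$ and $c\in\{0,1\}$, let $D_cY\subseteq E(Q_{d+1})$ consist of the strings
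$x\sigma c$ and $xc\sigma$ for all $x\sigma\in Y$, where $\sigma$ denotes the last letter.
\end{defn}

The operations $D_0$ and $D_1$ are the duplication and coduplication of \cite{Zhu}.

\begin{lem}\label{lem:square}
Let $1\le d<n$, $Y\subseteq E(Q_d)$, $S\subseteq E(Q_n)$, and $c\in\{0,1\}$. If $t=t(Y,S)$ and
$m=n-d+1$, then
\[t(D_cY,S)\ge t\,(t-2/m).\]
\end{lem}

\begin{proof}
Choose $q\in P_{d-1,n}$ uniformly at random. Call a position $i$ \emph{good} if $q_i=c$ and
overwriting this letter with $s_d$ gives a template that maps $Y$ into $S$. Let $N$ be the
number of good positions.

Each template in $P_{d,n}$ arises from exactly one $q$ by overwriting one $c$ with $s_d$.
Likewise, each template in $P_{d+1,n}$ arises from exactly one $q$ and one ordered pair of
distinct positions $i,j$ with $q_i=q_j=c$, by writing $s_d$ at $i$ and $s_{d+1}$ at $j$. The
latter template maps all the strings $x\sigma c$ with $x\sigma\in Y$ into $S$ exactly when $i$ is
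good, and all the strings $xc\sigma$ exactly when $j$ is good. By \eqref{eq:count}, therefore,
\[
\EE N=\frac{|P_{d,n}|}{|P_{d-1,n}|}\,t=\frac m2\,t,\qquad
\EE[N(N-1)]=\frac{|P_{d+1,n}|}{|P_{d-1,n}|}\,t(D_cY,S)\le\frac{m^2}{4}\,t(D_cY,S).
\]
The lemma now follows from $\EE[N(N-1)]\ge(\EE N)^2-\EE N$.
\end{proof}

\subsection{Edge patterns}
A string $y$ indexed by $E(G)-e$, with $1$s on a set $T$ and its $\st$ at $h$, lies in $Y(G,e)$
exactly when $T+e$ and $T+h$ are spanning trees. In that case, $y_g=0$ means that both trees
avoid $g$, and $y_g=1$ means that both contain it. Consequently,
\begin{equation}\label{eq:minor}
\text{erasing $y_g$ from $y\in Y(G,e)$ gives an element of }
\begin{cases}
Y(G\setminus g,e)&\text{if }y_g=0,\\
Y(G/g,e)&\text{if }y_g=1.
\end{cases}
\end{equation}

\begin{lem}\label{lem:reduce}
Let $G$ be a connected series-parallel graph with at least three edges, and let $e$ be an edge
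that is not a loop. Then there are $c\in\{0,1\}$ and a connected series-parallel graph $G'$
with one edge fewer, still having $e$ as a non-loop edge, such that
$Y(G,e)\subseteq D_cY(G',e)$ for a suitable order of the coordinates.
\end{lem}

\begin{proof}
We will choose distinct edges $f,g\ne e$ and list them last, so that an element of $Y(G,e)$
reads $y=xy_fy_g$. With $T$ and $h$ as above, we check that either $y_g=c$ and
$xy_f\in Y(G',e)$, or $y_f=c$ and $xy_g\in Y(G',e)$.

Suppose first that $G\setminus e$ is not simple. Let $f,g$ be parallel edges of $G\setminus e$, or
else let $g$ be a loop and $f$ be arbitrary. Take $c=0$ and $G'=G\setminus g$. If $y_g=0$, then
\eqref{eq:minor} applies. Otherwise $g$ lies in the tree $T+h$, so $g$ is not a loop, and the
parallel edge $f$ has $y_f=0$. Now \eqref{eq:minor} gives $xy_g\in Y(G\setminus f,e)$, and
$G\setminus f$ is just $G'$ with $f$ renamed $g$.

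Suppose instead that $G\setminus e$ is simple. It has at least two edges, and hence at least
three vertices. Lemma~\ref{lem:dirac}, applied to $G$ with any edge parallel to $e$ removed,
gives a vertex $w$ that is not an end of $e$ and has degree $1$ or $2$ in $G$. Let $g$ be an edge
at $w$, and let $f$ be the other edge at $w$ if there is one and arbitrary if not. Take $c=1$ and
$G'=G/g$; since $g$ is not parallel to $e$, the edge $e$ does not become a loop. If $y_g=1$,
then \eqref{eq:minor} applies. Otherwise the tree $T+e$ reaches $w$ without using $g$, so $w$ has
degree $2$ and $y_f=1$. Now \eqref{eq:minor} gives $xy_g\in Y(G/f,e)$, and $G/f$ is just $G'$
with $f$ renamed $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e}]
We use induction on $d$. If $d=1$, then $Y(G,e)\subseteq\{\st\}$, and $t(\{\st\},S)=\delta$.

For $d\ge2$, take $G'$ and $c$ from Lemma~\ref{lem:reduce}, and put $t=t(Y(G',e),S)$. Since
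$\delta\ge8n^{-2/k}\ge 8n^{-4/k}$, the inductive hypothesis gives
\[t\ge2(\delta/2)^{k/2}\ge 2\cdot4^{k/2}/n\ge 8/n.\]
Also, $\delta\le1$ forces $n\ge8^{k/2}\ge2k\ge2d$. So Lemma~\ref{lem:square} applies to
$Y(G',e)$ with $m=n-d+2\ge n/2$, and
\[t(Y(G,e),S)\ge t\,(t-4/n)\ge t^2/2\ge2(\delta/2)^k.\qedhere\]
\end{proof}

\subsection{From edges to vertices}
It remains to encode vertices as edges, which we do by inserting a $\st$ in every possible
place.

\begin{proof}[Proof of Theorem~\ref{thm:v}]
Form $\widehat G$ by joining a new vertex to one vertex of $G$ with two parallel edges $e$ and $f$.
This is a connected series-parallel graph with $d+2$ edges. Its spanning trees are those
of $G$ together with one of $e$ and $f$, so, listing $f$ last,
\[Y(\widehat G,e)=\{x\st: x\in X(G)\}.\]
Let $\widehat S\subseteq E(Q_{n+1})$ consist of the strings that become elements of $S$ when their
$\st$ is erased. Erasing the $\st$ is an $(n+1)$-to-one map $E(Q_{n+1})\to V(Q_n)$, so $\widehat S$
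has density $\delta$. Similarly, erasing $s_{d+1}$ is an $(n+1)$-to-one map
$P_{d+1,n+1}\to P_{d,n}$, and a template sends $x\st$ into $\widehat S$ exactly when the shortened
template sends $x$ into $S$. Hence
\[t(X(G),S)=t(Y(\widehat G,e),\widehat S)\ge2(\delta/2)^k\]
by Theorem~\ref{thm:e}, which applies with the same $k$ because $\delta\ge8(n+1)^{-2/k}$.
\end{proof}

\section{Additional Results}\label{sec:add}
On the way to the main theorems, Zhu proves that $X(G)$ and $Y(G,e)$ are also abundant in dense
subsets of a single layer, a property called $p$-degeneracy in \cite{Zhu}. Our proof
bypasses this statement but can also deliver it.

Fix $a,b\ge1$, and let $L_{a,b}$ and $L'_{a,b}$ be the sets of vertices and of edges,
respectively, whose strings have $a$ zeros and $b$ ones. Suppose that a nonempty pattern has
$a_0$ zeros and $b_0$ ones in each of its strings, as is the case for $X(G)$ and for every
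nonempty $Y(G,e)$. Call a template \emph{admissible} for the pattern if it has $a-a_0$ zeros
and $b-b_0$ ones, that is, if it maps the pattern into $L_{a,b}$ or $L'_{a,b}$.

\begin{prop}
Let $G$, $e$, and $k$ be as in Theorem~\ref{thm:v} or Theorem~\ref{thm:e}, with $Y(G,e)$
nonempty in the second case. If $S$ is a subset of $L_{a,b}$ or $L'_{a,b}$, respectively, of
relative density $\delta\ge8\min(a,b)^{-2/k}$, then at least a $2(\delta/2)^k$ fraction of the
admissible templates map $X(G)$ or $Y(G,e)$, respectively, into $S$.
\end{prop}

\begin{proof}
Let $M=\min(a,b)$, and compute $t$ over admissible templates only. In the proof of
Lemma~\ref{lem:square}, choose $q$ uniformly among the templates obtained from those
admissible for $Y$ by replacing $s_d$ with $c$. Every such $q$ has the same number
$m\ge M-d+1$ of letters $c$. It yields $m$ templates admissible for $Y$ and $m(m-1)$ admissible
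for $D_cY$, and each of these arises once. Thus $\EE N=mt$ and
$\EE[N(N-1)]=m(m-1)\,t(D_cY,S)$, which gives $t(D_cY,S)\ge t(t-1/m)$.

In Lemma~\ref{lem:reduce}, if $Y(G,e)$ is nonempty then so is $Y(G',e)$, and $Y(G,e)$ has the
same admissible templates as $D_cY(G',e)$. The induction proving Theorem~\ref{thm:e}
therefore goes through with $M$ in place of $n$. The vertex case follows as before, since
erasing the $\st$ is an $(a+b+1)$-to-one map $L'_{a,b}\to L_{a,b}$ and erasing $s_{d+1}$ is an
$(a+b+1)$-to-one map on admissible templates.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
\subsection{Constants}
The theorems in \cite{Zhu} are stated with unspecified constants, and we have chosen ours for
brevity. We do not claim better exponents than one could extract from that proof. For
instance, we spend a squaring on each loop and each leaf, which Zhu's argument does not.

\subsection{Beyond series-parallel graphs}
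The absence of a $K_4$ minor enters only through Lemma~\ref{lem:dirac}, where it supplies a
vertex of degree at most $2$. In $K_4$ there is no such vertex and there are no loops or
parallel edges, so the induction cannot take a single step. Our argument thus leaves
untouched Zhu's question of whether $X(K_4)$ and $Y(K_4,e)$ are degenerate.

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon, \emph{Erasure list-decodable codes and Tur\'an hypercube problems},
Finite Fields Appl. \textbf{100} (2024).

\bibitem{Axenovich} M.~Axenovich, \emph{A class of graphs of zero Tur\'an density in a
hypercube}, Combin. Probab. Comput. \textbf{33} (2024), 404--410.

\bibitem{AP} M.~Axenovich and M.~Peji\'c, \emph{On high-girth layered graphs of large Tur\'an
density in a hypercube}, arXiv:2608.30544 (2026).

\bibitem{BLM} B.~Bollob\'as, I.~Leader, and C.~Malvenuto, \emph{Daisies and other Tur\'an
problems}, Combin. Probab. Comput. \textbf{20} (2011), 743--747.

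\bibitem{Chung} F.~R.~K. Chung, \emph{Subgraphs of a hypercube containing no small even cycles},
J. Graph Theory \textbf{16} (1992), 273--286.

\bibitem{Conlon} D.~Conlon, \emph{An extremal theorem in the hypercube}, Electron. J. Combin.
\textbf{17} (2010), R111.

\bibitem{Dirac} G.~A. Dirac, \emph{A property of $4$-chromatic graphs and some remarks on
critical graphs}, J. London Math. Soc. \textbf{27} (1952), 85--92.

\bibitem{Duffin} R.~J. Duffin, \emph{Topology of series-parallel networks}, J. Math. Anal. Appl.
\textbf{10} (1965), 303--318.

\bibitem{EIL} D.~Ellis, M.-R. Ivan, and I.~Leader, \emph{Tur\'an densities for daisies and
hypercubes}, Bull. Lond. Math. Soc. \textbf{56} (2024), 3838--3853.

\bibitem{FO} Z.~F\"uredi and L.~\"Ozkahya, \emph{On even-cycle-free subgraphs of the hypercube},
J. Combin. Theory Ser. A \textbf{118} (2011), 1816--1819.

\bibitem{GM} A.~Grebennikov and J.~P. Marciano, \emph{$C_{10}$ has positive Tur\'an density in
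the hypercube}, arXiv:2402.19409 (2024).

\bibitem{JT} J.~R. Johnson and J.~Talbot, \emph{Vertex Tur\'an problems in the hypercube},
J. Combin. Theory Ser. A \textbf{117} (2010), 454--465.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of
K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Zhu} D.~G. Zhu, \emph{Series-parallel graphs and hypercube degeneracy},
arXiv:2503.16404 (2025).
\end{thebibliography}
\end{document}
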